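# Smoothed Polynomial Convergence of Natural Optimistic Gradient Ascent in Network Zero-Sum Extensive Form Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimistic Gradient Ascent (OGA) converges linearly to Nash Equilibrium in network zero-sum extensive form games, but its rate depends on a condition number that can be exponential in the size of the game. We show that a natural gradient version of OGA has a polynomial rate in the sense of smoothed analysis. The network, game trees, information sets and chance moves are arbitrary, and only the terminal payoffs are perturbed. With high probability, the day-to-day strategies are within $\epsilon$ of equilibrium after $\mathrm{poly}\cdot\log(1/\epsilon)$ rounds. OGA itself needs exponentially many rounds in the same model. The analysis also gives a coordinatewise first-order method for linear programming that runs in polynomial time under the relative, zero-preserving perturbations proposed by Spielman and Teng.

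## 1 Introduction

*Extensive Form Games* (EFGs) model sequential interaction under imperfect information. Large EFGs are usually solved by learning dynamics, in which each agent repeatedly makes a cheap update based on her own payoffs. Piliouras, Ratliff, Sim and Skoulakis [23] identified a class of games with many agents where this approach succeeds. In a *Network Zero-Sum EFG*, the edges of a graph carry two-player EFGs, every agent uses a single strategy on all her edges, and total payoff is zero. They proved that the iterates of *Optimistic Gradient Ascent* approach the Nash Equilibria at rate $O(c^{-t})$, where $c>1$ depends on the game.

This guarantee does not say how learning scales, since $c$ can be exponentially close to $1$. The authors of [23] observed a sharp slowdown on larger networks and raised the gap between theory and large games as a research direction. For two-player matrix games, Anagnostides and Sandholm [3] showed that the rate becomes polynomial when Gaussian noise is added to every matrix entry. That model does not fit EFGs. Their payoff matrices have at most one nonzero entry per terminal state, and the zeros encode the rules of the game. A smoothed EFG should keep its rules and change only its payoffs.

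**Question.** *Are there uncoupled gradient dynamics that converge linearly, at a rate polynomial in the size of the game, in every network zero-sum EFG whose terminal payoffs are slightly perturbed?*

OGA does not have this property (Proposition 1). We show that it acquires it after two changes. Each agent measures her steps in the Fisher metric of the outcome distribution, and she adds a logarithmic barrier whose weight decays geometrically. We call the result *Natural OGA*.

**Informal Theorem.** *Perturb the terminal payoffs of any network zero-sum EFG independently, with densities at most $\phi$. With probability $1-\delta$, the strategies played by Natural OGA in every round $t\ge P^2$ are within $e^{-t/P}$ of a Nash Equilibrium. Here $P$ is polynomial in the description length of the game, $\phi$ and $1/\delta$.*

Preserving structure is also an old difficulty in the smoothed analysis of linear programming. Spielman and Teng [28, Section 6.4] proposed *relative perturbations*, which multiply each coefficient by a random factor and so preserve zeros and orders of magnitude. The Klee–Minty example survives such noise [5]. Our method handles it.

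**Informal Theorem.** *Under relative perturbations, with high probability, a first-order method with coordinatewise step sizes solves any linear program to accuracy $\epsilon$. Its number of iterations is polynomial in the number of nonzero coefficients, $\phi$, $\log(1/\epsilon)$, and the logarithms of the magnitudes of the data and the solution.*

**Our Contributions.** We know of no earlier polynomial smoothed bound with logarithmic dependence on $\epsilon$ for gradient dynamics in EFGs, even with two players, or for such a linear programming method under relative noise.

There are two obstacles. Noise at a terminal state acts only in proportion to the probability of reaching that state, which depends on the noise and can be exponentially small. Moreover, perturbed EFGs remain degenerate, because equilibrium does not determine behavior off the path of play.

We therefore work along the central path of the game. To each terminal state we attach the logarithm of the ratio of the two agents' probabilities of playing towards it. The zero-sum property makes the map from any two payoffs to the two corresponding log-ratios essentially injective. Its Jacobian determinant thus integrates to at most the area of its range, which is polylogarithmic. We show that these determinants control the condition number in the Fisher metric, however small the reach probabilities are.

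The exponents of our polynomials are large, and we have not optimized them. We assume exact gradient feedback and exact arithmetic.

**Related Work.** Linear convergence with game-dependent constants is known for affine variational inequalities [31], matrix games [14, 33], two-player EFGs [17] and network EFGs [23]. The last of these builds on the normal form theory of [8]. Recent linear rates cover harmonic games [16] and a variant of regret matching [18]. Without a condition number, the last-iterate guarantees that apply to our setting are $O(1/\sqrt t)$ for OGA [9] and $O(1/t)$ for an accelerated variant [10].

The closest work is [3], which bounds a Euclidean condition number of densely perturbed matrix games. By Proposition 1, the analogous bound is false for EFGs. Loff and Skomra [22] also keep the structure of the game fixed, in their smoothed analysis of deterministic perfect-information games on graphs. Appendix A credits the ingredients of our algorithm and proofs.

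## 2 Preliminaries

### 2.1 Strategies in Sequence Form

A *sequence* of an agent is a pair $(I,a)$ of one of her information sets and an action available there. Under perfect recall, each information set $I$ has a unique parent sequence $\mathrm{par}(I)$, which may be empty. The agent's strategies form the *treeplex*
$$\mathcal X_u=\Big\{x_u\ge0:\ \sum_a x_u(I,a)=x_u(\mathrm{par}(I))\text{ for all }I\Big\},$$
where the empty sequence has value $1$.

We number the nonempty sequences of all agents $1,\dots,d$ and give the empty sequence index $0$. We write
$$\mathcal X=\prod_u\mathcal X_u=\{x\ge0:Kx=f\}\subseteq[0,1]^d,\qquad T=\ker K,$$
and assume $T\neq\{0\}$. For every $i$, some $x\in\mathcal X$ has $x_i=1$. By convention, $x_0=1$ for points, $h_0=0$ for directions, and $e_0=0$ for unit vectors.

The nonzero entries of $K$ are $\pm1$, and the bipartite graph they define on rows and columns is a forest. Hence $K$ is totally unimodular.

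### 2.2 Notation and Two Classical Facts

We write $v\equiv w$ if $v-w$ is orthogonal to $T$. For a positive semidefinite matrix $M$, let $\|h\|_M^2=h^\top Mh$. If $M$ is definite, let
$$\|v\|_{M,*}=\max_{0\ne h\in T}\langle v,h\rangle/\|h\|_M.$$
Division of vectors is coordinatewise. The letter $C$ denotes absolute constants that may change from line to line. Two quantities are *comparable* if they agree up to absolute constant factors.

**Fact 1** (Gale and Nikaidô [13]). *A continuously differentiable map from a closed rectangle in $\mathbb R^k$ to $\mathbb R^k$ is injective if all principal minors of its Jacobian are positive everywhere.*

**Fact 2** (conformal decomposition, see [27]). *Every vector $h$ in the kernel of a totally unimodular matrix is a positive combination of $\{0,\pm1\}$-vectors in that kernel whose nonzero entries have the same signs as the corresponding entries of $h$.*

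## 3 Our Setting

### 3.1 Network Zero-Sum Extensive Form Games

We use the consistent network EFGs of [23]. Each edge of a graph carries a two-player EFG, and the information sets of each agent, taken over all her edges, form one treeplex. Let $m$ be the total number of terminal states and let $N=d+m$.

A terminal state $z$ of the game between $u$ and $v$ is described by:

- the last sequences $i_z$ of $u$ and $j_z$ of $v$ on the path to $z$;
- the product $\omega_z\in(0,1]$ of the chance probabilities on that path;
- the payoffs $p_z\in[-1,1]$ to $u$ and $p'_z\in[-1,1]$ to $v$.

Whenever $z$ is clear, we abbreviate $i=i_z$ and $j=j_z$. The state is reached with probability $\rho_z=\omega_zx_ix_j$. The agents' payoff gradients and *counterfactual reach* vectors are the blocks of
$$g(x)=\sum_z\omega_z(p_zx_je_i+p'_zx_ie_j),\qquad r(x)=\sum_z\omega_z(x_je_i+x_ie_j).\tag{1}$$
Define the matrix $R$ by $g(x+h)=g(x)-Rh$. The total gain available from unilateral deviations is
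$$\mathrm{gap}(x)=\max_{x'\in\mathcal X}\langle g(x),x'-x\rangle .$$
The set of Nash Equilibria is $\mathcal X^*=\{x\in\mathcal X:\mathrm{gap}(x)=0\}$. On $\mathcal X$ we have $\|g\|_1\le2m$, and the gap is $4m$-Lipschitz in $\|\cdot\|_\infty$.

The game is *zero-sum* if $\sum_z(p_z+p'_z)\rho_z=0$ on $\mathcal X$. Individual edges need not be zero-sum. Taking the quadratic part of this identity gives
$$\langle h,Rh\rangle=0\qquad\text{for all }h\in T.\tag{2}$$
The outcome probabilities on each edge sum to one, so in the same way
$$\sum_z\omega_zh_ih_j=0\qquad\text{for all }h\in T.\tag{3}$$

These definitions make sense for any list of tuples $(i_z,j_z,\omega_z,p_z,p'_z)$ as above, whether or not it comes from game trees. We call such a list a *bilinear game* if it is zero-sum. Bilinear games satisfy (2), but need not satisfy (3).

### 3.2 Smoothed Payoffs

**Definition 1.** Let $\phi\ge1$. In a *$\phi$-smoothed* game, an adversary fixes the treeplexes, the triples $(i_z,j_z,\omega_z)$ and the sums $p_z+p'_z$, so that the game is zero-sum. The numbers $p_z$ are then drawn independently from densities bounded by $\phi$, also chosen by the adversary, under which $p_z,p'_z\in[-1,1]$.

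For example, one may add to each terminal state a transfer between its two agents, uniform on an interval of length $1/\phi$.

The game has *bit length* $L$ if all the numbers $\omega_z$ and $\omega_z(p_z+p'_z)$ have a common denominator $q\le2^L$. For rational data, one can take $L$ to be the total encoding length of the chance probabilities and the sums.

### 3.3 Natural Optimistic Gradient Ascent

For $x>0$ and $\mu>0$, define the diagonal matrices
$$W=\mathrm{diag}\big(r_i(x)/x_i\big),\qquad H=\mathrm{diag}(1/x_i^2),\qquad M(x,\mu)=W+\mu H.\tag{4}$$
Then $\|h\|_W^2=\sum_z\rho_z\big((h_i/x_i)^2+(h_j/x_j)^2\big)$. By (3), on $T$ this is the Fisher information of the outcome distributions, summed over the edges. The Cauchy–Schwarz inequality gives
$$|\langle k,Rh\rangle|\le\|k\|_W\|h\|_W\qquad\text{for all }k,h\in\mathbb R^d.\tag{5}$$

The dynamics use step size $\eta=1/8$, a common decay rate $\alpha>0$ and a floor $\bar\mu\in[0,1]$. They start from the maximizer $x^0=\hat x^1$ of $\sum_i\log x_i$ on $\mathcal X$. This strategy chooses each action with probability proportional to the number of sequences in its subtree. For $t\ge1$, let
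$$\mu_t=\max\{\bar\mu,\ \alpha^{-2}e^{-\alpha(t-1)}\},\qquad M_t=M(x^{t-1},\mu_t).$$
Using her own block of $M_t$, agent $u$ plays $x_u^t$ and updates $\hat x_u^t$ as follows:
$$x_u^t=\operatorname*{argmax}_{x\in\mathcal X_u,\ x\ge\hat x_u^t/2}\Big\{\eta\Big\langle x,\ g_u(x^{t-1})+\frac{\mu_t}{x_u^{t-1}}\Big\rangle-\frac12\|x-\hat x_u^t\|_{M_t}^2\Big\},\tag{6}$$
$$\hat x_u^{t+1}=\operatorname*{argmax}_{x\in\mathcal X_u,\ x\ge\hat x_u^t/2}\Big\{\eta\Big\langle x,\ g_u(x^t)+\frac{\mu_t}{x_u^t}\Big\rangle-\frac12\|x-\hat x_u^t\|_{M_t}^2\Big\}.\tag{7}$$

The constraint $x\ge\hat x_u^t/2$ keeps the dynamics well defined. It is never active on the events of our theorems. Each update then solves a linear system supported on a forest, which takes time linear in the agent's number of sequences. She stores a constant number of vectors.

**Remark 1.** Our proofs allow $M_t$ to be formed after each of the $2m$ summands of $r$ is multiplied by a fixed number in $[1,3]$. Consequently, gradient feedback alone suffices. If all payoffs are shifted by $2$, the observed gradient is $g+2r$, which is such a reweighting of $r$. It can also replace $g$ in (6) and (7), because $r(x)\equiv0$ in an EFG.

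## 4 Our Convergence Results

Fix $\delta\in(0,1/2]$. For a sufficiently large absolute constant $C_*$, put
$$\alpha_*(\ell)=\Big(\frac{\delta}{C_*N^{5/2}\phi^2\ell^3}\Big)^3.\tag{8}$$

**Theorem 1.** *Consider a $\phi$-smoothed network zero-sum EFG of bit length $L$, and let $\ell=d\,(d+L+\log(N\phi/\delta))$. Run Natural OGA with $\bar\mu=0$ and $\alpha\le\alpha_*(\ell)$. With probability at least $1-\delta$,*
$$\max\{\mathrm{dist}(x^t,\mathcal X^*),\ \mathrm{gap}(x^t)\}\le e^{-\alpha t/8}\qquad\text{for all }t\ge\alpha^{-2}.$$

If the target accuracy is known in advance, the dependence on the chance probabilities disappears.

**Theorem 2.** *Consider any $\phi$-smoothed network zero-sum EFG and any $\epsilon\in(0,1/2]$. Run Natural OGA with $\bar\mu=\epsilon/(2d)$ and $\alpha\le\alpha_*(\log(N/\epsilon))$. With probability at least $1-\delta$,*
$$\mathrm{gap}(x^t)\le\epsilon\qquad\text{for all }t\ge C\alpha^{-1}\log\frac1{\alpha\epsilon}.$$

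Neither theorem assumes a unique equilibrium. On the event of Theorem 1, every agent's regret is at most $\sum_t\mathrm{gap}(x^t)\le3m\alpha^{-2}$. As in [30], an agent can therefore switch to a standard no-regret algorithm if her regret ever exceeds this threshold. She is then protected against arbitrary opponents, and the theorem is unaffected.

An elementary example shows that neither theorem has an analogue for OGA, that is, for (6) and (7) with $M_t=I$, $\mu_t=0$ and no extra constraint.

**Proposition 1.** *For every $k\ge2$ there is a $2$-smoothed two-player zero-sum EFG with $N=O(k)$, $L=k$ and $\|R\|=\Theta(1)$ that has the following property. For every realization of the payoffs, OGA with step size $\eta$, started from uniform strategies, satisfies $\mathrm{dist}(x^t,\mathcal X^*)\ge1/4$ and $\mathrm{gap}(x^t)\ge2^{-k-3}$ for all $t\le2^k/(3\eta)$.*

The rest of this section states the steps leading to Theorems 1 and 2. All proofs are in Appendix B.

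The *central path* consists of the positive points $x(\mu)\in\mathcal X$ with
$$g(x(\mu))+\mu/x(\mu)\equiv0.\tag{9}$$
Unless we say otherwise, $\rho,W,H$ and $M=M(\mu)$ are evaluated at $x(\mu)$. Our condition number is
$$\tau(\mu)=\max_{0\ne h\in T}\ \frac{\|h\|_M^2}{\mu\|h\|_H^2+\|Rh\|_{M,*}^2}.\tag{10}$$
It is small when every displacement is detected either by the barrier or by the payoff gradients. By (5), $\tau(\mu)\ge1$.

**Lemma 1.** *In a bilinear game, $x(\mu)$ exists, is unique, and is smooth in $(\mu,p)$ when the sums $p_z+p'_z$ are fixed. Moreover:*

1. *$\mathrm{gap}(x(\mu))\le d\mu$, and $x_i(\mu)\ge(d+2m/\mu)^{-1}$ for all $i$.*
2. *The velocity $\dot x=\mu\,\partial x/\partial\mu$ satisfies $\|\dot x\|_H^2\le d$ and $\|\dot x\|_M^2\le5d\mu\,\tau(\mu)$.*
3. *$\tau(\mu)\le1+m/\mu$, and $\tau(\mu')\le e^6\tau(\mu)$ whenever $|\log(\mu'/\mu)|\le d^{-1/2}$.*

Next we measure how the central path responds to the payoffs. By (2), the matrix $J=R+\mu H$ is positive definite on $T$. Let $Gv$ be the unique $h\in T$ with $Jh\equiv v$. Let $B$ be the $m\times d$ matrix with rows $\sqrt{\rho_z}\,(e_i/x_i-e_j/x_j)^\top$, and set
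$$Y=BGB^\top,\qquad \nu(\mu)=\sum_{|Z|\in\{1,2\}}\det Y_Z,\tag{11}$$
where $Y_Z$ is the principal submatrix indexed by $Z$. Up to a diagonal similarity, $Y$ is the Jacobian of the log-ratios $\log(x_{i_z}/x_{j_z})$ with respect to the payoffs. This is the key to the next lemma.

**Lemma 2.** *In a $\phi$-smoothed bilinear game, $\nu(\mu)\ge0$ and $\mathbb E\,\nu(\mu)\le6m^2\phi^2\log^2(d+2m/\mu)$.*

**Lemma 3.** *In a network zero-sum EFG, $\tau(\mu)\le1+18\nu(\mu)$.*

Together these give our main structural result.

**Theorem 3.** *In a $\phi$-smoothed network zero-sum EFG,*
$$\mathbb E\,\tau(\mu)\le1+108\,m^2\phi^2\log^2(d+2m/\mu)\qquad\text{for every }\mu>0.$$
*For every $\ell\ge\log N$, with probability at least $1-\delta$ we have $\sup_{\mu\ge e^{-\ell}}\tau(\mu)\le CN^{5/2}\phi^2\ell^3/\delta$.*

A bound on the condition number lets the agents follow the central path, although none of them can compute it.

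**Lemma 4.** *There is an absolute constant $c_0>0$ with the following property. In a bilinear game, suppose that $\tau\ge N$ bounds $\tau(\mu)$ for all positive $\mu\ge\bar\mu$, and that $\alpha\le c_0\tau^{-3}$. Then*
$$\|x^t-x(\mu_t)\|_{M(\mu_t)}\le\sqrt{\mu_t}/\tau\qquad\text{for all }t\ge1.$$
*If $\mu_{t_0}=\bar\mu$, then for $t\ge t_0$ the right side may be multiplied by $(1-c_0/\tau)^{t-t_0}$.*

This suffices for Theorem 2. Theorem 1 also requires control of $\tau(\mu)$ as $\mu\to0$. For that we use the primal–dual polyhedron
$$Q=\{(x,s):x\in\mathcal X,\ s\ge0,\ g(x)+s\equiv0\}.$$
Call the game *$\Gamma$-regular* if $\Gamma\ge N$, all $\omega_z\ge1/\Gamma$, and every nonzero coordinate of every vertex of $Q$ lies in $[1/\Gamma,\Gamma]$. An exponentially large $\Gamma$ will be enough.

**Lemma 5.** *With probability at least $1-\delta$, a $\phi$-smoothed game of bit length $L$ is $\Gamma$-regular for $\log\Gamma=Cd\,(d+L+\log(N\phi/\delta))$.*

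**Lemma 6.** *There is an absolute constant $C_1\ge1$ with the following property. Suppose that the game is $\Gamma$-regular, $\tau(\mu_*)\le\tau_0$ and $\mu_*\le(\Gamma\tau_0)^{-C_1}$. Then for all $\mu\le\mu_*$:*

1. *$\tau(\mu)\le C_1\tau_0$.*
2. *Every $x\in\mathcal X$ with $\|x-x(\mu)\|_{M(\mu)}^2\le\mu/(C_1d\tau_0)$ satisfies $\max\{\mathrm{dist}(x,\mathcal X^*),\mathrm{gap}(x)\}\le\mu^{1/4}$.*

## 5 Application to Linear Programming

Consider the dual pair of programs
$$\max\{c^\top x:Ax\le b,\ x\ge0\},\qquad\min\{b^\top y:A^\top y\ge c,\ y\ge0\}.$$
Suppose that $(A,b,c)$ has $m$ nonzero coefficients, and that every primal and dual variable is associated with at least one of them. In the *relative perturbation* model, each nonzero coefficient equals $\bar a(1+\zeta)$. The adversary chooses $\bar a$, with $|\bar a|\le a_{\max}$ for some $a_{\max}\ge1$. The variables $\zeta\in[-1/2,1/2]$ are independent, with densities at most $\phi$.

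**Theorem 4.** *Let $U\ge2$ and $\epsilon,\delta\in(0,1/2]$. Apply Natural OGA to the Lagrangian with all variables restricted to $[0,U]$. With probability at least $1-\delta$, after*
$$\mathrm{poly}\big(m,\ \phi,\ 1/\delta,\ \log(a_{\max}U/\epsilon)\big)$$
*iterations of $O(m)$ arithmetic operations each, it returns $x,y\ge0$ with the following property. If the perturbed programs have optimal solutions with entries at most $U-1$, then*
$$\|(Ax-b)_+\|_1+\|(c-A^\top y)_+\|_1\le\epsilon\qquad\text{and}\qquad b^\top y-c^\top x\le\epsilon.$$

An iteration multiplies vectors by $A$, $A^\top$ and their entrywise absolute values, and then updates each coordinate separately. It needs no factorization and no global inner product.

After scaling, the Lagrangian is a bilinear game of the following kind.

**Definition 2.** In a *box game*, every agent has two sequences $i,\bar\imath$ with $x_i+x_{\bar\imath}=1$, and is either *primal* or *dual*. Every $i_z$ is $0$ or the first sequence of a primal agent. Every $j_z$ is $0$ or the first sequence of a dual agent. Finally, $p'_z=-p_z$ for all $z$.

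Zero coefficients receive no noise and are not listed, so (3) fails. A sign symmetry between the two sides replaces it.

**Lemma 7.** *In a box game, $\tau(\mu)\le4(1+18\nu(\mu))^3$.*

## 6 Conclusion

Perturbing the terminal payoffs of a network zero-sum EFG can leave it exponentially ill conditioned in the Euclidean metric. In the damped Fisher metric, the same perturbation makes it polynomially conditioned along the entire central path. Each agent can compute her part of this metric from her own gradient, which yields uncoupled dynamics with a linear last-iterate rate that is polynomial in the size of the game. It remains open to find the best exponents, and to decide whether comparably simple dynamics achieve such a rate without any perturbation.

# Appendix

## A Additional Related Work

**Learning in Games.** The optimistic step is due to [25, 26], and the natural gradient to [2, 15]. Decaying regularization was used in EFGs by [21], policy gradient updates by [20], and the logarithmic barrier by [12]. The one-round inequality in the proof of Lemma 4 is the standard one for optimistic methods, as in [33].

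**Linear Programming.** Our metric can be viewed as the diagonal preconditioner of [24], recomputed in coordinates relative to the current iterate. Diagonal scaling is an important part of practical solvers [4]. Rescaling by central path Hessians is studied in [35], and barriers are combined with first-order methods in [19, 36]. Lemma 6 uses quantitative versions of classical facts about the limit of the central path [1] and about scaled projections [29, 32]. We prove the versions we need.

**Smoothed Analysis.** The bounded density model follows [6], and the one-dimensional case of Lemma 2 resembles their isolation arguments. Earlier probabilistic bounds for first-order linear programming methods use dense randomness [7, 34]. Componentwise condition numbers of a fixed sparse linear system are analyzed in [11]. In our problem the relevant linear system is itself selected by the noise.

## B Omitted Proofs

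### B.1 Proof of Lemma 1

The map $x\mapsto\operatorname{argmax}_{x'\in\mathcal X}\{\langle g(x),x'\rangle+\mu\sum_i\log x'_i\}$ is continuous on $\mathcal X$. By Brouwer's theorem it has a fixed point, which is positive and solves (9). The difference $h$ of two solutions $x,x'$ satisfies $\langle h,Rh\rangle+\mu\sum_ih_i^2/(x_ix'_i)=0$, so $h=0$ by (2). Smoothness follows from the implicit function theorem, since $J$ is positive definite on $T$. None of this uses the bounds on the payoffs.

*Part 1.* Write $x=x(\mu)$. For $x'\in\mathcal X$, equation (9) gives
$$\langle g(x),x'-x\rangle=d\mu-\mu\sum_ix'_i/x_i.$$
This bounds the gap. The left side is at least $-2m$, so choosing $x'$ with $x'_i=1$ gives $\mu/x_i\le d\mu+2m$.

*Part 2.* Differentiating (9) gives $J\dot x\equiv\mu/x$. Pairing with $\dot x$, we get $\|\dot x\|_H^2=\sum_i\dot x_i/x_i\le\sqrt d\,\|\dot x\|_H$. Next, $R\dot x\equiv\mu/x-\mu H\dot x$, and each term on the right has $\|\cdot\|_{M,*}$-norm at most $\sqrt{d\mu}$. By (10), $\|\dot x\|_M^2\le\tau(\mu)(d\mu+4d\mu)$.

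*Part 3.* Since $x_ir_i(x)\le m$, we have $M\preceq(1+m/\mu)\mu H$, which gives the first bound. If $|\log(\mu'/\mu)|\le d^{-1/2}$, then by Part 2 each coordinate of the central point changes by a factor of at most $e$. So the entries of $M$ and $\mu H$ change by factors of at most $e^3$. The same then holds for the numerator and the denominator of (10). ∎

### B.2 Proof of Lemma 2

By (2), applied to $J$ and to $J^\top$,
$$\langle v,Gv\rangle=\mu\|Gv\|_H^2=\mu\|G^\top v\|_H^2\qquad\text{for all }v.\tag{12}$$
Hence $Y+Y^\top\succeq0$. For $\xi>0$, every principal submatrix of $Y+\xi I$ has a positive definite symmetric part, and therefore a positive determinant. In particular $\nu\ge0$.

Fix $\mu$, and let $\theta_z(p)=\log x_{i_z}(\mu)-\log x_{j_z}(\mu)$ and $b_z=e_i/x_i-e_j/x_j$. Since $p_z+p'_z$ is fixed, (1) gives $\partial g/\partial p_z=\rho_zb_z$. Differentiating (9), we obtain $\partial x/\partial p_z=\rho_zGb_z$. Thus
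$$\frac{\partial\theta_{z'}}{\partial p_z}=\rho_z\,b_{z'}^\top Gb_z=\rho_{z'}^{-1/2}\,Y_{z'z}\,\rho_z^{1/2}.$$
So the Jacobian of $\theta$ is diagonally similar to $Y$.

Fix a set $Z$ of one or two terminal states, and condition on all other payoffs. The admissible values of $p_Z$ form a closed rectangle $\Omega\subseteq[-1,1]^Z$. By Lemma 1, on $\Omega$ we have $|\theta_z|\le\lambda:=\log(d+2m/\mu)$.

The Jacobian of $p_Z\mapsto\theta_Z+\xi p_Z$ has the same principal minors as $Y_Z+\xi I$. By Fact 1, this map is injective on $\Omega$. Its image lies in $[-\lambda-\xi,\lambda+\xi]^Z$, so a change of variables gives
$$\int_\Omega\det(Y_Z+\xi I)\,dp_Z\le(2\lambda+2\xi)^{|Z|}.$$
Let $\xi\to0$. The integrand is nonnegative and $p_Z$ has density at most $\phi^{|Z|}$, so $\mathbb E\det Y_Z\le(2\phi\lambda)^{|Z|}$. Finally, $2\lambda\ge1$ because $d\ge2$, and therefore
$$\mathbb E\,\nu\le2m\phi\lambda+\tfrac12(2m\phi\lambda)^2\le6m^2\phi^2\lambda^2.\qquad∎$$

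### B.3 Proof of Lemma 3

Let $\Lambda=B^\top B+\mu H$. We first show that every bilinear game satisfies
$$\|h\|_\Lambda^2\le(1+18\nu)\big(\mu\|h\|_H^2+\|Rh\|_{\Lambda,*}^2\big)\qquad\text{for all }h\in T.\tag{13}$$

Split $Y=Y_s+Y_a$ into its symmetric and skew parts. Since $Y_s\succeq0$, we have $\|Y_s\|\le\operatorname{tr}Y\le\nu$. For $Z=\{z,z'\}$,
$$\det Y_Z=\det(Y_s)_Z+(Y_a)_{zz'}^2\ge(Y_a)_{zz'}^2.$$
The nonzero singular values of a real skew matrix come in pairs, so $\|Y_a\|^2\le\frac12\|Y_a\|_F^2\le\nu$.

Fix $h\in T$, and put $a=\|Rh\|_{\Lambda,*}$ and $b=\sqrt\mu\|h\|_H$. Choose $k\in T$ with $\Lambda k\equiv Rh$, so that $\|k\|_\Lambda=a$. Let $u=Bk$ and $w=k+h$. Then
$$\|u\|\le a,\qquad\sqrt\mu\|w\|_H\le a+b,\qquad Jh\equiv B^\top u+\mu Hw.$$
Hence $h=h_1+h_2$, where $h_1=GB^\top u$ and $h_2=\mu GHw$.

We bound $h_2$ first. By (12), $\|h_2\|_H^2=\langle Hw,h_2\rangle$, so $\|h_2\|_H\le\|w\|_H$. For a unit vector $v\in\mathbb R^m$, (12) also gives
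$$\langle v,Bh_2\rangle=\mu\langle G^\top B^\top v,Hw\rangle\le\sqrt{v^\top Yv}\,\sqrt\mu\|w\|_H\le\sqrt\nu\,(a+b).$$

For $h_1=h-h_2$, we have $u^\top Yu=\mu\|h_1\|_H^2\le(a+2b)^2$. Therefore
$$\|Bh_1\|=\|Yu\|\le\sqrt{\|Y_s\|\,u^\top Yu}+\|Y_a\|\,\|u\|\le\sqrt\nu\,(2a+2b).$$
Altogether $\|Bh\|^2\le9\nu(a+b)^2\le18\nu(a^2+b^2)$, which proves (13).

Finally, $\|Bh\|^2=\|h\|_W^2-2\sum_z\omega_zh_ih_j$. In an EFG, (3) shows that the norms of $\Lambda$ and $M$ coincide on $T$. Their dual norms then coincide too, and (13) is the claim. ∎

### B.4 Proof of Theorem 3

The bound on the expectation combines Lemmas 2 and 3.

For the second claim, Lemma 1 gives $\tau(\mu)\le2$ for $\mu\ge m$. Cover $[e^{-\ell},m]$ by a grid that starts at $e^{-\ell}$ and has spacing $d^{-1/2}$ in $\log\mu$. The grid has $O(\ell\sqrt d)$ points, and $\mathbb E\,\nu=O(m^2\phi^2\ell^2)$ at each of them. By Markov's inequality, with probability at least $1-\delta$ the sum of $\nu$ over the grid is at most $CN^{5/2}\phi^2\ell^3/\delta$. Lemma 3 then bounds $\tau$ on the grid, and Part 3 of Lemma 1 extends the bound to the whole interval. ∎

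### B.5 Proof of Lemma 4

We allow the reweighting of Remark 1, so that $M(x^{t-1},\mu_t)\preceq M_t\preceq3M(x^{t-1},\mu_t)$. Define the normalized error $\Delta_t\ge0$ by
$$\mu_t\Delta_t^2=\|\hat x^t-x(\mu_t)\|_{M_t}^2+\tfrac12\|\hat x^t-x^{t-1}\|_{M_t}^2.$$

**The iterates stay in a small ball.** Suppose that $\Delta=\Delta_t\le1/30$. Write $\mu=\mu_t$, $a=\hat x^t$, $b=x^{t-1}$ and $y=x(\mu)$. In this step and the next, unmarked norms and inner products are those of $M_t$.

Let $\mathcal B$ be the ball of radius $3\Delta\sqrt\mu$ around $b$ in $b+T$. It contains $a$ and $y$, because $\|a-b\|\le\sqrt2\Delta\sqrt\mu$ and $\|a-y\|\le\Delta\sqrt\mu$. Since $M_t\succeq\mu\,\mathrm{diag}(1/b_i^2)$, every $x\in\mathcal B$ satisfies $|x_i-b_i|\le3\Delta b_i\le b_i/10$. In particular, all inequality constraints in (6) and (7) are strict on $\mathcal B$.

For $x\in\mathcal B$, define $F(x)\in T$ by $M_tF(x)\equiv-g(x)-\mu/x$. Then $F(y)=0$ and
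$$M_t\big(F(x)-F(x')\big)\equiv\big(R+\mu\,\mathrm{diag}(1/(x_ix'_i))\big)(x-x').\tag{14}$$
By (5) at the point $b$, and since $1/(x_ix'_i)\le2/b_i^2$, the map $F$ is $2$-Lipschitz on $\mathcal B$.

Put $x=a-\eta F(b)$. Then $\|x-a\|\le\frac14\|b-y\|\le\frac34\Delta\sqrt\mu$, so $x\in\mathcal B$ and $\|x-y\|\le2\Delta\sqrt\mu$. Put $a^+=a-\eta F(x)$. Then $\|a^+-a\|\le\frac12\Delta\sqrt\mu$, so $a^+\in\mathcal B$. These two points maximize the objectives of (6) and (7) on $b+T$, and they are feasible. Hence $x=x^t$ and $a^+=\hat x^{t+1}$.

**One round contracts the error.** Let
$$\Theta=\|a-y\|^2+\tfrac12\|a-b\|^2,\qquad\Theta^+=\|a^+-y\|^2+\tfrac12\|a^+-x\|^2.$$
Expanding squares gives
$$\|a^+-y\|^2=\|a-y\|^2-2\eta\langle F(x),x-y\rangle+\|a^+-x\|^2-\|x-a\|^2.$$
The Lipschitz bound gives $4\|a^+-x\|^2\le\frac14\|x-b\|^2\le\frac12\|x-a\|^2+\frac12\|a-b\|^2$. Consequently,
$$\Theta^+\le\Theta-\tfrac14\langle F(x),x-y\rangle-\tfrac12\|x-a\|^2-\tfrac52\|a^+-x\|^2.$$

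Let $h=x-y$ and $\tilde H=\mathrm{diag}(1/(x_iy_i))$. By (14) and (2), $\langle F(x),h\rangle=\mu\|h\|_{\tilde H}^2\ge0$. We also have $\eta^2\|F(x)\|^2\le2\|a^+-x\|^2+2\|x-a\|^2$. Therefore
$$\Theta^+\le\Theta-\tfrac1{256}\big(\mu\|h\|_{\tilde H}^2+\|F(x)\|^2\big)-2\|a^+-x\|^2.$$
By (14) again, $\|Rh\|_{M_t,*}\le\|F(x)\|+\sqrt{2\mu}\,\|h\|_{\tilde H}$. The matrices $M_t$ and $\tilde H$ are comparable to $M$ and $H$ at $y$. So (10) yields
$$\|h\|^2\le C\tau\big(\mu\|h\|_{\tilde H}^2+\|F(x)\|^2\big).$$
Since $\Theta^+\le2\|h\|^2+\frac52\|a^+-x\|^2$, we conclude that $\Theta^+\le\Theta-\Theta^+/(C\tau)$. Thus $\sqrt{\Theta^+}\le(1-c_1/\tau)\sqrt\Theta$ for an absolute constant $c_1\in(0,1/2]$.

**The metric and the target move slowly.** We have $e^{-\alpha}\mu_t\le\mu_{t+1}\le\mu_t$. Since $x^t\in\mathcal B$,
$$M_{t+1}\preceq(1-3\Delta_t)^{-2}M_t\preceq(1+4\Delta_t)^2M_t.$$
As $\alpha\sqrt d\le1$, Part 2 of Lemma 1 shows that $M(\mu')$ is comparable to $M_t$ for all $\mu'\in[\mu_{t+1},\mu_t]$. Integrating the bound on $\|\dot x\|_M$ then gives
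$$\|x(\mu_{t+1})-x(\mu_t)\|_{M_t}\le C\alpha\sqrt{d\tau\mu_t}\le C\alpha\tau\sqrt{\mu_t}.$$
Combining these estimates,
$$\Delta_{t+1}\le e^{\alpha/2}(1+4\Delta_t)\big((1-c_1/\tau)\Delta_t+C\alpha\tau\big).$$
If $\Delta_t\le c_1/(16\tau)$ and $\alpha\le c_1/(8\tau)$, this implies
$$\Delta_{t+1}\le\big(1-c_1/(2\tau)\big)\Delta_t+C\alpha\tau.\tag{15}$$
The last term is absent when $\mu_{t+1}=\mu_t$.

**Initialization and induction.** Let $y=x(\mu_1)$, where $\mu_1=\alpha^{-2}\ge4m$. Since $1/x^0\equiv0$, equation (9) gives
$$\mu_1\sum_i\frac{(y_i-x_i^0)^2}{y_ix_i^0}=g(y)^\top(y-x^0)\le2m.$$
Thus every ratio $y_i/x_i^0$ lies in $[1/2,2]$. Moreover, $M_1\preceq(3m+\mu_1)\,\mathrm{diag}(1/(x_i^0)^2)$. It follows that $\Delta_1^2\le8m\alpha^2$.

By induction, (15) gives $\Delta_t\le C'\alpha\tau^2$ for all $t$, with $C'$ absolute. The hypotheses of (15) are maintained because $C'\alpha\tau^2\le C'c_0/\tau$ and $c_0$ is small. Finally, the first step showed that $\|x^t-x(\mu_t)\|_{M(\mu_t)}\le C\Delta_t\sqrt{\mu_t}$. For small enough $c_0$, this proves the first claim. The second follows from (15) without its last term. ∎

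### B.6 Proof of Theorem 2

Let $\ell=\log(N/\epsilon)$, so that $\bar\mu\ge e^{-2\ell}$. By Theorem 3, with probability at least $1-\delta$, the number $\tau=CN^{5/2}\phi^2\ell^3/\delta$ bounds $\tau(\mu)$ for all $\mu\ge\bar\mu$. For $C_*$ large, (8) gives $\alpha\le c_0\tau^{-3}$.

The floor is reached at a time $t_0\le2+\alpha^{-1}\log(2d/(\alpha^2\epsilon))$. Since $M(\mu)\succeq\mu I$, Lemma 4 gives $\|x^t-x(\bar\mu)\|_\infty\le(1-c_0/\tau)^{t-t_0}$ for $t\ge t_0$. By Lemma 1 and the Lipschitz bound on the gap,
$$\mathrm{gap}(x^t)\le\epsilon/2+4m(1-c_0/\tau)^{t-t_0}.$$
The theorem follows, because $N\le\tau\le1/\alpha$. ∎

### B.7 Proof of Lemma 5

Consider a polynomial in $p$ of degree at most $d$, whose lexicographically leading term is $a\prod_zp_z^{k_z}$. We claim that for $\xi\in(0,1]$, its absolute value is at least $|a|\xi^d$ except with probability $2d\phi\xi$.

To see this, condition on all variables except the first and factor over $\mathbb C$. Except with probability $2k_1\phi\xi$, the first variable is at distance at least $\xi$ from every root. The absolute value of the polynomial is then at least $\xi^{k_1}$ times that of its leading coefficient in the first variable. Repeating the argument for this coefficient proves the claim.

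By Fact 2, $T$ has a basis of $\{0,\pm1\}$-vectors. Use it to express the condition $g(x)+s\equiv0$. Then $Q$ is the set of nonnegative solutions of $d$ linear equations in $2d$ variables. The entries of the augmented matrix are at most $2m$ in absolute value. They are affine in $p$, with coefficients in $q^{-1}\mathbb Z$.

This matrix has at most $2^{3d+1}$ minors. Take $\xi=\delta/(d\phi2^{3d+2})$. With probability at least $1-\delta$, every minor that is not identically zero has absolute value in $[(\xi/q)^d,(2md)^d]$. By Cramer's rule, every nonzero coordinate of a vertex is, up to sign, a ratio of two such minors. So $\Gamma=(2mdq/\xi)^d$ suffices. ∎

### B.8 Proof of Lemma 6

All implicit constants below are absolute and independent of $C_1$, which we choose last.

**An error bound on $Q$.** By (2), any two points of $Q$ satisfy
$$\langle x-x',s-s'\rangle=0.\tag{16}$$
Fixing $(x',s')$ shows that $\langle x,s\rangle$ is an affine function on $Q$. By linear programming duality, $\mathrm{gap}(x)=\min\{\langle x,s\rangle:(x,s)\in Q\}$. So the face $Q^*$ on which this function vanishes projects onto $\mathcal X^*$. The face is nonempty, since the central point $w(\mu)=(x(\mu),s(\mu))$, with $s(\mu)=\mu/x(\mu)$, has value $d\mu\to0$.

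Every vertex outside $Q^*$ has value at least $\Gamma^{-2}$. A recession direction of $Q$ has the form $(0,s)$ with $s\ge0$ and $s\equiv0$. Along it, the function increases by $\langle x,s\rangle$. This number does not depend on $x\in\mathcal X$, so it is at least $\|s\|_\infty$. In particular, $Q^*$ is bounded.

Write $w=(x,s)\in Q$ as a convex combination of vertices plus a recession direction. Drop the direction, and move the weight of the vertices outside $Q^*$ to a vertex of $Q^*$. That weight is at most $\Gamma^2\langle x,s\rangle$, so
$$\mathrm{dist}_\infty(w,Q^*)\le2\Gamma^3\langle x,s\rangle.\tag{17}$$

**The end of the central path.** Let $\mathcal K$ be the set of coordinates of $w$ that do not vanish identically on $Q^*$. Let $w^\infty=(x^\infty,s^\infty)$ maximize $\sum_{k\in\mathcal K}\log w_k$ on $Q^*$.

For each $i$, at most one of $x_i$ and $s_i$ belongs to $\mathcal K$, because $x_i^\infty s_i^\infty=0$. At least one belongs, since otherwise (17) would give $\mu=x_i(\mu)s_i(\mu)\le(2d\Gamma^3\mu)^2$ for every $\mu>0$. Hence $|\mathcal K|=d$.

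Optimality of $w^\infty$ gives $\sum_{k\in\mathcal K}w_k/w_k^\infty\le d$ for all $w\in Q^*$. Since $Q^*$ is the convex hull of its vertices, it follows that $w_k^\infty\in[1/(d\Gamma),\Gamma]$ for $k\in\mathcal K$. Put $\beta_k=w_k(\mu)/w_k^\infty$. The optimality inequality and (17) give
$$\sum_{k\in\mathcal K}\beta_k\le d+2d^3\Gamma^4\mu.$$
Applying (16) to $w(\mu)$ and $w^\infty$ gives $\sum_{k\in\mathcal K}1/\beta_k=d$. Since $\beta+1/\beta-2\ge(\log\beta)^2$, we obtain $(\log\beta_k)^2\le2d^3\Gamma^4\mu\le1$ for $\mu\le\mu_*$.

Let $S=\{i:x_i^\infty>0\}$. We have shown that for $\mu\le\mu_*$, the coordinate $x_i(\mu)$ is within a factor $e$ of
$$\bar x_i(\mu)=\begin{cases}x_i^\infty,&i\in S,\\ \mu/s_i^\infty,&i\notin S.\end{cases}\tag{18}$$

**A model for the metric.** The $i$th diagonal entry of $M(\bar x(\mu),\mu)$ is a nonnegative combination of $\mu^{-1}$, $1$ and $\mu$. Its nonzero coefficients lie between $\Gamma^{-O(1)}$ and $\Gamma^{O(1)}$. Let $D_i=a_i\mu^{n_i}$ be its term of lowest order. For $\mu\le\mu_*$, the matrix $D=\mathrm{diag}(D_i)$ is comparable to $M(\mu)$. By (4), the exponents are:

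- $n_i=-1$ if $i\notin S$;
- $n_i=0$ if $i\in S$ shares a terminal state with an index in $S\cup\{0\}$;
- $n_i=1$ otherwise.

In particular, $R_{ij}\ne0$ implies $n_i+n_j\le0$. Define
$$\hat R=D^{-1/2}RD^{-1/2},\qquad V=\mathrm{diag}\Big(\sqrt{\mu/(\bar x_i^2D_i)}\Big),$$
and let $\Pi$ be the orthogonal projector onto $D^{1/2}T$. Every entry of $\hat R$ and $V$ is a multiple of $1$, $\sqrt\mu$ or $\mu$, with a coefficient of size at most $\Gamma^{O(1)}$. So on $(0,\mu_*]$ these matrices have norm at most $\Gamma^{O(1)}$, and they vary by at most $\Gamma^{O(1)}\sqrt{\mu_*}$.

**The projector varies equally little.** Fix $j$, and let $h$ minimize $\|h-e_j\|_D$ over $T$. Then $h_i=\Pi_{ij}\sqrt{D_j/D_i}$. Decompose $h$ by Fact 2. Every vector in the decomposition is nonzero at $j$, since otherwise removing it would decrease $\|h-e_j\|_D$. Hence $|h_i|\le|h_j|=\Pi_{jj}\le1$. By the symmetry of $\Pi$,
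$$|\Pi_{ij}|\le\min\Big\{\sqrt{D_i/D_j},\sqrt{D_j/D_i}\Big\}.$$
This is at most $\Gamma^{O(1)}\sqrt\mu$ whenever $n_i\ne n_j$.

Let $\Xi=\mathrm{diag}(n_i/2)$. The range of $\Pi$ is the image of a fixed subspace under $\mu^\Xi$, so
$$\mu\frac{d\Pi}{d\mu}=(I-\Pi)\Xi\Pi+\Pi\Xi(I-\Pi).$$
The norm of this matrix is at most $2\|\Xi\Pi-\Pi\Xi\|$. The commutator has entries $(n_i-n_j)\Pi_{ij}/2$, so its norm is at most $\Gamma^{O(1)}\sqrt\mu$. Integrating, we find that $\Pi$ varies by at most $\Gamma^{O(1)}\sqrt{\mu_*}$ on $(0,\mu_*]$.

**Proof of Part 1.** Let
$$\chi(\mu)=\min\{\|Vu\|+\|\Pi\hat Ru\|:\ \Pi u=u,\ \|u\|=1\}.$$
The substitution $u=D^{1/2}h$ in (10) shows that $\tau(\mu)$ is comparable to $\chi(\mu)^{-2}$. Take a minimizer for one of the parameters $\mu,\mu_*$, project it onto the range of $\Pi$ for the other, and normalize. The preceding bounds give
$$|\chi(\mu)-\chi(\mu_*)|\le\Gamma^{O(1)}\sqrt{\mu_*}.$$
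We have $\chi(\mu_*)\ge1/(C\sqrt{\tau_0})$, so the right side is at most $\chi(\mu_*)/2$ when $C_1$ is large. Thus $\tau(\mu)\le C\tau_0$.

**Proof of Part 2.** Fix $i\notin S$. By (18), $\log x_i$ decreases by at least $1$ between $\mu$ and $\mu/e^3$. So $\dot x_i/x_i\ge1/3$ at some parameter $\mu'$ in this interval. At $\mu'$, Part 2 of Lemma 1 gives $M_{ii}x_i^2/\mu'\le Cd\tau_0$. Throughout $(0,\mu_*]$, this ratio is comparable to the constant $a_i/(s_i^\infty)^2$. Therefore
$$M_{ii}(\mu)\le Cd\tau_0\,\mu/x_i(\mu)^2\qquad\text{for }i\notin S.\tag{19}$$

Write $x=x(\mu)+h$ and $s'=s(\mu)+Rh$, so that $g(x)+s'\equiv0$. By (5), $|(Rh)_i|\le\sqrt{M_{ii}}\,\|h\|_M$.

For $i\notin S$ and $C_1$ large, (19) and the hypothesis give $|(Rh)_i|\le s_i(\mu)$. Also $x_i\le2x_i(\mu)$. Hence $s'_i\ge0$ and $s'_ix_i\le4\mu$.

For $i\in S$, we have $M_{ii}\le\Gamma^{O(1)}$ and $s_i(\mu)\le\Gamma^{O(1)}\mu$. Hence $|s'_i|\le\Gamma^{O(1)}\sqrt\mu$.

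It follows that
$$\mathrm{gap}(x)=\max_{x'\in\mathcal X}\langle s',x-x'\rangle\le\sum_{i\notin S}s'_ix_i+\sum_{i\in S}|s'_i|\le\Gamma^{O(1)}\sqrt\mu.$$
By (17), $\mathrm{dist}(x,\mathcal X^*)\le2\sqrt d\,\Gamma^3\,\mathrm{gap}(x)$. Both quantities are at most $\mu^{1/4}$ when $C_1$ is large. ∎

### B.9 Proof of Theorem 1

Let $\mu_*=e^{-C_2\ell}$ for an absolute constant $C_2\ge1$. Apply Lemma 5 and Theorem 3, each with failure probability $\delta/2$. With probability at least $1-\delta$, the game is $\Gamma$-regular with $\log\Gamma\le C\ell$, and
$$\tau(\mu)\le\tau_0:=CN^{5/2}\phi^2(C_2\ell)^3/\delta\qquad\text{for all }\mu\ge\mu_*.$$
Since $\log(\Gamma\tau_0)\le C\ell+3\log C_2$, we can fix $C_2$ so that $\mu_*\le(\Gamma\tau_0)^{-C_1}$. By Part 1 of Lemma 6, the number $\tau=C_1\tau_0$ then bounds $\tau(\mu)$ for every $\mu>0$.

For $C_*$ large, (8) gives $\alpha\le c_0\tau^{-3}$. Lemma 4 yields
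$$\|x^t-x(\mu_t)\|_{M(\mu_t)}^2\le\frac{\mu_t}{\tau^2}\le\frac{\mu_t}{C_1d\tau_0}\qquad\text{for all }t.$$
For $t\ge\alpha^{-2}$, we have
$$\mu_t=\alpha^{-2}e^{-\alpha(t-1)}\le e^{-\alpha t/2}\le e^{-1/(2\alpha)}\le\mu_*.$$
Part 2 of Lemma 6 bounds both the distance and the gap by $\mu_t^{1/4}\le e^{-\alpha t/8}$. ∎

### B.10 Proof of Proposition 1

Chance publicly tosses a fair coin until it shows tails or has been tossed $k$ times.

- If the first toss is tails, the agents play Matching Pennies with payoffs $\pm1/2$.
- If a later toss is tails, the game ends with payoff $0$.
- After $k$ heads, the first agent chooses between the payoffs $1/2$ and $-1/2$.

Add independent noise, uniform on $[-1/4,1/4]$, to each payoff of the first agent, and give the second agent its negative. Then $\phi=2$, $N=O(k)$, $L=k$ and $\|R\|=\Theta(1)$.

The first agent's treeplex is a product of two simplices, so OGA updates her last decision separately. The two gradient entries there are constant, and their difference lies in $[\frac122^{-k},\frac322^{-k}]$. Hence the probability of the worse action in $x^t$ is at least $\frac12-\frac34\eta t2^{-k}$. This is at least $1/4$ for $t\le2^k/(3\eta)$. Every equilibrium gives that action probability zero, and abandoning it gains at least $2^{-k-3}$. ∎

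### B.11 Proof of Lemma 7

For $h\in T$, let $h^\dagger\in T$ be obtained by negating the coordinates of all dual agents. With $\Lambda$ as in Appendix B.3,
$$\|h^\dagger\|_H=\|h\|_H,\qquad\|h\|_\Lambda^2+\|h^\dagger\|_\Lambda^2=2\|h\|_M^2.\tag{20}$$

Let $k\in T$, and write $\tilde h=h/x$ and $\tilde k=k/x$, where $x=x(\mu)$. By (1),
$$\langle k,Rh^\dagger\rangle=\sum_zp_z\rho_z(\tilde k_i\tilde h_j+\tilde k_j\tilde h_i)=-\sum_zp_z(Bk)_z(Bh)_z+\sum_zp_z\rho_z(\tilde k_i\tilde h_i+\tilde k_j\tilde h_j).$$
The first sum on the right is at most $\|Bk\|\,\|Bh\|$ in absolute value.

In the second sum, the coefficient of $\tilde k_i\tilde h_i$ for a first sequence $i$ is $\pm x_ig_i(x)$. Since $g_{\bar\imath}=0$, equation (9) gives $g_i=\mu/x_{\bar\imath}-\mu/x_i$. So
$$|x_ig_i|=\mu\,|1-x_i/x_{\bar\imath}|\le\mu\,(1+x_i^2/x_{\bar\imath}^2).$$
As $h_{\bar\imath}=-h_i$ and $k_{\bar\imath}=-k_i$, the second sum is at most $\mu\|k\|_H\|h\|_H$ in absolute value. We conclude that $\|Rh^\dagger\|_{\Lambda,*}\le\|h\|_\Lambda$.

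Let $\kappa=1+18\nu$. Applying (13) to $h^\dagger$ gives $\|h^\dagger\|_\Lambda^2\le2\kappa\|h\|_\Lambda^2$. By (20), $\|h\|_M^2\le2\kappa\|h\|_\Lambda^2$ on $T$, and hence $\|v\|_{\Lambda,*}^2\le2\kappa\|v\|_{M,*}^2$ for all $v$. Applying (13) to $h$ now yields
$$\|h\|_M^2\le4\kappa^3\big(\mu\|h\|_H^2+\|Rh\|_{M,*}^2\big).\qquad∎$$

### B.12 Proof of Theorem 4

Take the Lagrangian $c^\top x+b^\top y-y^\top Ax$. Rescale each variable from $[0,U]$ to $[0,1]$, and divide by $\gamma=\frac32a_{\max}U^2$. Assign a maximizing primal agent to each $x$-variable and a minimizing dual agent to each $y$-variable.

Each of the $m$ scaled coefficients can be written as $\omega_zp_z$, where $\omega_z\in(0,1]$ is deterministic and $p_z=\pm\frac23(1+\zeta)$. This is a $\frac32\phi$-smoothed box game with $d\le4m$. We form the metric with the weights $3|p_z|\omega_z$, which can be read from the perturbed input. They are allowed by Remark 1, because $|p_z|\in[1/3,1]$. The updates (6) and (7) are one-dimensional, so an iteration costs $O(m)$ operations.

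Repeat the proof of Theorem 3 with Lemma 7 in place of Lemma 3. For $\ell=\log(N\gamma/\epsilon)$, with probability at least $1-\delta$, the number
$$\tau=(CN^{5/2}\phi^2\ell^3/\delta)^3$$
bounds $\tau(\mu)$ for all $\mu\ge\bar\mu:=\epsilon/(2d\gamma)$. Take $\alpha=c_0\tau^{-3}$. The argument of Appendix B.6 shows that the gap of the box game is at most $\epsilon/\gamma$ after $C\alpha^{-1}\log(\gamma/(\alpha\epsilon))$ iterations.

Return to the original variables, and put $v=\|(Ax-b)_+\|_1+\|(c-A^\top y)_+\|_1$. The bound on the gap reads
$$b^\top y-c^\top x+Uv\le\epsilon.$$
In particular, $b^\top y-c^\top x\le\epsilon$. If $(x^*,y^*)$ is an optimal pair with entries at most $U-1$, then
$$c^\top x\le b^\top y^*+(U-1)\|(Ax-b)_+\|_1,\qquad b^\top y\ge c^\top x^*-(U-1)\|(c-A^\top y)_+\|_1.$$
Since $b^\top y^*=c^\top x^*$, we get $b^\top y-c^\top x\ge-(U-1)v$. Therefore $v\le\epsilon$. ∎
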